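\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\ovl}{\overline}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ADeg}{ADeg}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{qn}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
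\newtheorem{exmp}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Canonical semistable reduction]
{Canonical semistable reduction:\\ an approach via affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alper and Halpern-Leistner have asked whether a family of points of a stack with
a separated good moduli space can be extended canonically over a punctured disc,
and whether the extension can be found by minimizing a convex function.
We answer both questions in characteristic zero.
We construct a canonical extension for every semistable point; previously one was
known for polystable points. It minimizes a canonical convex function when the
automorphism group of the point is reductive. In all other cases no convex
function can single out an extension.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
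\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper concerns the failure of uniqueness in semistable reduction.
A family of semistable vector bundles on a curve, parametrized by a punctured disc,
can be filled in by a semistable bundle \cite{langton}. The S-equivalence class of
the limit is determined by the family, but its isomorphism class is not.
The same happens in Geometric Invariant Theory, and more generally for any stack
$\CX$ with a proper good moduli space: a point $\xi$ of $\CX$ over the fraction
field of a discrete valuation ring $R$ extends after a base change
\cite{AHH}, \cite{BIS}, usually in many ways.
Alper and Halpern-Leistner \cite{AH} ask whether one of these extensions is
canonical, and whether it is the minimizer of a convex energy on the space of all
extensions. We recall their problem in Question \ref{qn:main} below.

When $\xi$ is polystable, a canonical extension is supplied by Kirwan's sequence of
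blow-ups \cite{kirwan}, which was carried over to stacks by Edidin and Rydh
\cite{ER}. The remaining semistable points are left open in \cite{AH}.
Convex functions on buildings have been used to locate semistable models by
Burnol \cite{burnol}, Maculan \cite{maculan}, and Gotou and Okuyama \cite{GO}.
Their minima describe the set of semistable models, and do not distinguish
between its members. In a different direction, Ib\'a\~nez N\'u\~nez \cite{IN}
attaches to a semistable point a canonical degeneration to a polystable one.
This replaces $\xi$ by another point rather than extending it.

Our approach is to regard the extensions of $\xi$ as a convex set $C$ of lattices,
and to look for a centre of $C$. There are two obstacles. If $\xi$ is not
polystable, then $C$ is unbounded even modulo $\Aut(\xi)$.
If $\Aut(\xi)$ is not reductive, then its orbits are not convex.
We meet the first by passing to the extensions whose automorphism group jumps
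least. We meet the second by treating the reductive quotient and the unipotent
radical of $\Aut(\xi)$ in turn.
The final step is in the spirit of Kempf's theory of optimal cocharacters
\cite{kempf}: a rational quadratic form is minimized over finitely many rational
polyhedra, and convexity makes the optimum unique.

Our principal result, Theorem \ref{thm:main}, attaches to every $\xi$ an
isomorphism class of extensions over the rings $R[\pi^{1/m}]$.
It needs no auxiliary data, such as a presentation of $\CX$, a line bundle or a norm.
It is compatible with ramified base change, automorphisms and closed immersions,
and it extends a constant family by a constant family.
Corollary \ref{cor:iff} then shows that a convex function singling out one
isomorphism class of extensions exists if and only if $\Aut(\xi)$ is reductive.
We work in characteristic zero, and we do not claim that our extension agrees with
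Kirwan's in the polystable case.

Section \ref{sec:prelims} contains background on lattices, valued fields and
reductive groups, and states the problem.
In Section \ref{sec:optimal} we carry out the construction for an affine scheme
with an action of $\GL_n$; this is the core of the argument.
Section \ref{sec:canonical} transfers it to stacks, and Section \ref{sec:energy}
deals with convex energies. In Section \ref{sec:other} we allow an arbitrary
residue field of characteristic zero, and comment on positive characteristic.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Basic notation}

Until Section \ref{sec:other}, $k$ is an algebraically closed field of
characteristic zero, and $R$ is a henselian discrete valuation ring which is a
$k$-algebra with residue field $k$; for instance $R=k[[\pi]]$.
We write $\pi$ for a uniformizer, $K$ for the fraction field, $\Omega$ for an
algebraic closure of $K$, and $v\colon \Omega\to\QQ\cup\{\infty\}$ for the
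valuation. The valuation ring $O$ of $\Omega$ is the union of the rings
$R[\pi^{1/m}]$. For $a\in\QQ$, the symbol $\pi^a$ stands for any element of
valuation $a$. Reductive groups need not be connected.

A valuation ring of an algebraically closed field is strictly henselian.
Hence points with values in such a ring lift along smooth surjective morphisms.
We use this fact repeatedly.

\subsection{Lattices}
\label{sub:lattices}

Let $E$ be an $\Omega$-vector space of dimension $n$.
A \emph{lattice} in $E$ is the $O$-span of a basis.
Given lattices $L_0$ and $L_1$, there are a basis $(e_i)$ of $L_0$ and a vector
$a\in\QQ^n$ such that $(\pi^{a_i}e_i)$ is a basis of $L_1$. We put
\[
d(L_0,L_1)=\Big(\sum_i a_i^2\Big)^{1/2},\qquad
L_s=\bigoplus_i O\pi^{sa_i}e_i \quad (s\in[0,1]\cap\QQ),
\]
and call $(L_s)$ the \emph{segment} from $L_0$ to $L_1$.
These are the distance and the geodesics of the Bruhat--Tits building of $\GL_n$.
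Any finite set of lattices is defined over a finite extension of $K$.
So by \cite[\S3.2]{BT}, for every lattice $L$ and all segments $(L_s)$, $(L'_s)$,
\begin{gather}
d(L,L_{1/2})^2\le \tfrac12 d(L,L_0)^2+\tfrac12 d(L,L_1)^2-\tfrac14 d(L_0,L_1)^2,
\label{eqn:cat0}\\
d(L_s,L'_s)\le (1-s)\,d(L_0,L'_0)+s\,d(L_1,L'_1).
\label{eqn:busemann}
\end{gather}
A set of lattices is \emph{convex} if it contains the segment between any two of
its members, and \emph{bounded} if it has finite diameter.
For a subgroup $H$ of $\GL(E)$, it is \emph{bounded modulo $H$} if it lies in
$H(\Omega)\cdot D$ for some bounded set $D$.

A representation $W$ of $\GL_n$ over $k$ gives a $\GL(E)$-module $W(E)$, and a
lattice $W(L)\subset W(E)$ for each lattice $L$.
For $0\neq w\in W(E)$ let $v_L(w)$ be the largest $a$ with $w\in\pi^aW(L)$.
If $w=\sum w_\chi$ is the weight decomposition for the basis $(e_i)$ above, then
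\begin{equation}
\label{eqn:concave}
v_{L_s}(w)=\min_\chi\big(v_{L_0}(w_\chi)-s\langle\chi,a\rangle\big).
\end{equation}
In particular, $v_{L_s}(w)$ is a concave function of $s$.

\subsection{Sets of closed type}

Since the value group is dense, it is not obvious that the various minima below
are attained. The next lemma takes care of all of them.

\begin{defn}
A subset of $\Omega^N\times\QQ^M$ is \emph{of closed type} if it can be obtained by
finite unions, finite intersections and coordinate projections from sets of pairs
$(x,a)$ defined by one of the conditions
\[
f(x)=0,\qquad v(f(x))\ge \ell(a),\qquad v(f(x))\le \ell(a).
\]
Here $f$ is a polynomial over $\Omega$ and $\ell$ is a rational affine function.
A set of lattices is of closed type if the set of all bases of its members is.
\end{defn}

For example, $\GL_n(O)$ and the $\Omega$-points of a closed subgroup of $\GL_n$ are
of closed type. So are the conditions $v_L(w)\ge a$ and $v_L(w)=a$ on a basis of
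$L$, a vector $w$ and a number $a$.

We use two classical facts about algebraically closed valued fields, which go back
to Robinson; see \cite[\S2.1]{HHM}.
Every subset of $\QQ^M$ that is definable in the valued field $\Omega$ is a finite
Boolean combination of rational half-spaces.
Moreover, a finite system of conditions as above has a solution in $\Omega$ if it
has one in some algebraically closed valued extension of $\Omega$.

\begin{lem}
\label{lem:closed}
A subset $S$ of $\QQ^M$ of closed type is a finite union of closed rational polyhedra.
\end{lem}

\begin{proof}
By the first fact, it is enough to show that $S$ is closed in $\QQ^M$.
Let $a$ lie in the closure. Again by the first fact, there is $u\in\QQ^M$ with
$a+\epsilon u\in S$ for all small $\epsilon>0$.
So in a non-principal ultrapower $\Omega^*$ of $\Omega$, the conditions defining
$S$ have a solution with parameter $a+\epsilon u$, where $\epsilon$ is a positive
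infinitesimal. Divide the value group of $\Omega^*$ by its convex subgroup of
infinitesimals. The resulting valuation extends $v$, and weak inequalities are
preserved. Thus the conditions have a solution with parameter $a$ in a valued
extension of $\Omega$, and $a\in S$ by the second fact.
\end{proof}

\begin{lem}
\label{lem:nearest}
Let $D$ be a non-empty set of lattices of closed type, and let $L$ be a lattice.
The members of $D$ nearest to $L$ form a non-empty set of closed type.
If $D$ is convex, then this set has one element.
\end{lem}

\begin{proof}
Take $L=O^n$. Consider the vectors $a\in\QQ^n$ such that $g\diag(\pi^{a_i})O^n\in D$
for some $g\in\GL_n(O)$. By Lemma \ref{lem:closed} they form a finite union of
closed rational polyhedra. On each of these, $\sum a_i^2$ has a unique real
minimizer. This is the orthogonal projection of the origin to the affine span of a
face, so it is rational; cf.\ \cite[Lem.\ 2.3]{kempf}.
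Hence the least distance is attained, and by only finitely many vectors $a$.
This gives the first assertion. The second follows from \eqref{eqn:cat0}.
\end{proof}

\subsection{Reductive groups}

We need the following standard facts.

\begin{lem}
\label{lem:reductive}
\begin{itemize}
\item[(i)] Every reductive group $M$ over $\Omega$ admits a $k$-form
$\iota\colon (M_0)_\Omega\cong M$. Two $k$-forms differ by an isomorphism of groups
over $k$ and an inner automorphism of $M$.
\item[(ii)] If $M_0$ is a reductive group over $k$, then every element of
$M_0(\Omega)$ can be written $g\lambda(\pi^a)g'$, with $g,g'\in M_0(O)$,
$a\in\QQ$, and $\lambda$ a cocharacter of $M_0$.
\item[(iii)] Let $H\subseteq\GL(E)$ be the stabilizer of a vector in some
$\GL(E)$-module. Then every character of $H$ occurs on an $H$-stable line in some
$\GL(E)$-module.
\end{itemize}
\end{lem}

\begin{proof}
(i). The group $M$ is the stabilizer of a vector with closed orbit in a
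representation of some $\GL_N$, and the representation is defined over $k$.
Over $k$ there are finitely many conjugacy classes of such stabilizers
\cite{luna}. The statement that a given finite list exhausts them is of first order,
so it persists over $\Omega$. The second assertion is the rigidity of homomorphisms
from linearly reductive groups \cite[Thm.\ 1.1]{margaux}.

(ii). This is the Cartan decomposition \cite[\S4.4]{BT} for $M_0^\circ$, applied
over a finite extension of $K$, together with
$M_0(\Omega)=M_0^\circ(\Omega)M_0(k)$.

(iii). The quotient $\GL(E)/H$ is quasi-affine, so every $H$-module embeds in a
$\GL(E)$-module \cite{BHM}.
\end{proof}

\subsection{The space of extensions}
\label{sub:adeg}

Let $\CX$ be an algebraic stack of finite type over $k$ with affine diagonal, and
let $\CX\to X$ be a good moduli space with $X$ separated.
Let $\xi\in\CX(K)$ be a point whose image in $X(K)$ extends to a point $x\in X(R)$.
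The last condition is automatic if $X$ is proper.

An \emph{extension} of $\xi$ is a point $\eta\in\CX(O)$ together with an
identification of its generic fibre with $\xi_\Omega$.
Adapting the notation of \cite{AH}, we write $\ADeg(\CX,\xi)$ for the set of
extensions. It is non-empty by \cite[Thm.\ A.8]{AHH}, and each extension is defined
over some $R[\pi^{1/m}]$.
The group $\Aut(\xi)(\Omega)$ acts on $\ADeg(\CX,\xi)$ by changing the
identification. Two extensions lie in the same orbit exactly when they are
isomorphic as $O$-points of $\CX$, and we then call them \emph{isomorphic}.

Let $\CZ$ be the scheme-theoretic image of $\xi$ in $\CX\times_{X,x}\Spec R$.
Every extension factors through $\CZ$.
By \cite[Thm.\ 4.12]{AHR}, \'etale locally on $X$ the stack $\CX$ is the quotient
of an affine scheme, with a fixed point, by the stabilizer of a closed point.
As $R$ is henselian, it follows that $\CZ\cong[S/G]$, where $G$ is a reductive group
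over $k$ and $S$ is an affine $R$-scheme of finite type. The special fibre of $S$
has a $G$-fixed point $s_0$ which lies in every non-empty closed $G$-stable subset
of $S$. Thus $\CZ$ has a unique closed point, with residual gerbe $BG$.
Representing $\xi$ by a point of $S(\Omega)$, we have
\begin{equation}
\label{eqn:adeg}
\ADeg(\CX,\xi)=\{gG(O)\in G(\Omega)/G(O)\mid g^{-1}\xi\in S(O)\}.
\end{equation}

\begin{lem}
\label{lem:bundles}
Restriction to $BG$ gives a bijection from isomorphism classes of vector bundles on
$\CZ$ to isomorphism classes of representations of $G$.
\end{lem}

\begin{proof}
A representation $V$ is the restriction of $[S\times V/G]$.
Taking $G$-invariants is exact, so an isomorphism between the restrictions of two
bundles lifts to a homomorphism between the bundles. The locus where this is not an
isomorphism is closed and misses the closed point, so it is empty.
\end{proof}

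A vector bundle $\CF$ on $\CZ$ sends an extension $\eta$ to a lattice $\eta^*\CF$
in $\xi_\Omega^*\CF$. Call a family of extensions $(\eta_s)$ a \emph{segment} if
$(\eta_s^*\CF)$ is a segment for every $\CF$.
Any two extensions are joined by a unique segment.
Indeed, by Lemma \ref{lem:reductive}(ii) we can write them as $gG(O)$ and
$g\lambda(\pi^a)G(O)$. Then $\eta_s=g\lambda(\pi^{sa})G(O)$ is an extension by
\eqref{eqn:concave}, and $(\eta_s)$ is a segment by Lemma \ref{lem:bundles}.
Uniqueness holds because $\eta\mapsto\eta^*\CF$ is injective when $\CF$ comes from
a faithful representation. So it makes sense to speak of convex functions on
$\ADeg(\CX,\xi)$.

We can now state the problem posed in \cite{AH}.

\begin{qn}
\label{qn:main}
\begin{itemize}
\item[(i)] Does $\xi$ have a canonical extension over $R[\pi^{1/m}]$ for some $m$,
also when $\xi$ is not polystable?
\item[(ii)] Can such an extension be found as the minimizer of a natural convex
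function on $\ADeg(\CX,\xi)$?
\end{itemize}
\end{qn}

\begin{rem}
If $\Aut(\xi)$ has positive dimension, then $\Aut(\xi)(\Omega)$ is unbounded and
fixes no extension. So in general the most one can ask for is a canonical
isomorphism class of extensions.
\end{rem}

\section{Defect and optimality}
\label{sec:optimal}

Throughout this section, $Y$ is an affine $R$-scheme of finite type with an action
of $\GL_n$, and $\xi$ is an $\Omega$-point of $[Y/\GL_n]$.
So $\xi$ consists of an $n$-dimensional space $E$ and an equivariant map
$b\mapsto\xi(b)$ from bases of $E$ to $Y(\Omega)$.
Let $H\subseteq\GL(E)$ be the automorphism group of $\xi$, and let $C$ be the set
of lattices whose bases $b$ satisfy $\xi(b)\in Y(O)$. We assume that $C$ is
non-empty.

Embed $Y$ equivariantly as a closed subscheme of $W\times\Spec R$, where $W$ is a
representation of $\GL_n$. Then $\xi$ becomes a vector in $W(E)$ with stabilizer $H$,
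and $C=\{L\mid \xi\in W(L)\}$. So $C$ is $H$-stable and of closed type, and it is
convex by \eqref{eqn:concave}.

Our aim is to pick out one $H(\Omega)$-orbit in $C$.
We say that $\xi$ is \emph{constant} if $Y$, $E$ and $\xi$ come from $k$, and we
then write $L_k\in C$ for the $O$-span of the $k$-form of $E$.

\subsection{The core}

The following invariant is modelled on N\'eron's measure of the defect of
smoothness \cite[\S3.3]{BLR}.

\begin{defn}
Let $r=n^2-\dim H$. For $L\in C$ with basis $b$, the \emph{defect} $\delta(L)$ is
the least valuation of the value at $\xi(b)$ of a determinant
$\det(X_if_j)_{1\le i,j\le r}$, where $X_i\in\mathfrak{gl}_n(k)$ and the $f_j$ are
regular functions on $Y$. The \emph{core} $B$ is the set of $L\in C$ of least defect.
\end{defn}

By the Leibniz rule, $\delta(L)$ is the least valuation of an $r\times r$ minor of
the map $\End(L)\to W(L)$, $X\mapsto X\xi$. So it is finite, non-negative and
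$H$-invariant. It vanishes exactly when the reduction of $\xi(b)$ has a stabilizer
of dimension $\dim H$.

\begin{lem}
\label{lem:core}
The core is non-empty, $H$-stable, of closed type and bounded modulo $H$.
If $\xi$ is constant, then $B=H(\Omega)L_k$.
\end{lem}

\begin{proof}
The condition $\delta(L)\le c$ is of closed type. So $\delta$ attains a least value
$\delta_0$, by Lemma \ref{lem:closed}, and $B$ is of closed type.

Identify $E$ with $\Omega^n$, and let $Q\subseteq W_\Omega$ be the orbit of $\xi$.
Orbits in the boundary of $Q$ have dimension less than $r$. Hence $Q$ is the open
subscheme of $\ovl Q$ on which one of the $r\times r$ minors is invertible.

Suppose $B$ is not bounded modulo $H$. For each positive integer $i$ choose
$g_iO^n\in B$ at distance more than $i$ from $H(\Omega)O^n$.
The $g_i$ define an element $g\in\GL_n(\Omega^*)$, where $\Omega^*$ is a
non-principal ultrapower of $\Omega$.
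Let $O'$ be the ring of elements of $\Omega^*$ whose valuation is bounded below by
some integer. This is a valuation ring containing $\Omega$.
The point $g^{-1}\xi$ lies in $\ovl Q(O')$, and one of its minors has valuation
$\delta_0$ and so is a unit of $O'$. Therefore $g^{-1}\xi\in Q(O')$.
The orbit map $\GL_n\to Q$ is smooth and surjective, so $g^{-1}\xi=g_0^{-1}\xi$ for
some $g_0\in\GL_n(O')$. Thus $g\in H(\Omega^*)g_0$, and the entries of $g_0^{\pm1}$
have valuation at least $-N$ for some integer $N$.
It follows that infinitely many of the $g_iO^n$ lie within a fixed distance of
$H(\Omega)O^n$, a contradiction.

If $\xi$ is constant, take $L_k=O^n$. Then $Q$ is defined over $k$ and
$\delta(L_k)=0$. If $\delta(gO^n)=0$, then $g^{-1}\xi\in Q(O)$, and lifting along
the orbit map gives $g\in H(\Omega)\GL_n(O)$.
\end{proof}

\subsection{The reductive quotient}

Let $U$ be the unipotent radical of $H$, and let $M=H/U$. Define an $H$-stable flag
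$0=E_0\subset E_1\subset\dots\subset E_l=E$ by $E_i/E_{i-1}=(E/E_{i-1})^U$.
Then $M$ acts faithfully on $\gr E=\bigoplus_i E_i/E_{i-1}$. We write $\bar h$ for
the image in $M$ of $h\in H$.
Each lattice $L$ has a basis adapted to the flag, and induces a lattice $\gr L$ in
$\gr E$. The map $\gr$ is $H$-equivariant. It takes bounded sets to bounded sets,
and sets of closed type to sets of closed type.

We construct an $M(\Omega)$-orbit of lattices in $\gr E$.
Let $F_j$, $j\in J$, be the isotypic components of the $M$-modules $E_i/E_{i-1}$,
taken for all $i$, so that $\gr E=\bigoplus_j F_j$. For $m\in M(\Omega)$ define
$z(m)\in\QQ^J$ by
\[
z(m)_j=\frac{v(\det(m|_{F_j}))}{\dim F_j}.
\]

\begin{lem}
\label{lem:centre}
The image $\mathfrak z$ of $z$ is a $\QQ$-subspace of $\QQ^J$. Each of its elements
is $z(t)$ for some central $t\in M(\Omega)$, and such a $t$ acts on $F_j$ by a
scalar of valuation $z(t)_j$.
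\end{lem}

\begin{proof}
The map $z$ is a homomorphism to a torsion-free group. The centre of $M(\Omega)$ is
the product of a torus and a finite group, so its image is a $\QQ$-subspace.
Given $m$, some positive multiple of $z(m)$ equals $z(t_0)$ for a central element
$t_0$ of $M^\circ(\Omega)$. The product of the conjugates of $t_0$ under $M/M^\circ$
is central in $M$, and its image is $|M/M^\circ|z(t_0)$. So $z(m)$ lies in that
subspace. The last assertion is Schur's Lemma.
\end{proof}

Let $p\colon\QQ^J\to\mathfrak z$ be the orthogonal projection for the standard
inner product. Choose a generator $e_j$ of the top exterior power of each $F_j$,
and define $c(L)\in\QQ^J$ by $c(L)_j=v_{\gr L}(e_j)/\dim F_j$. Then
$c(hL)=c(L)-z(\bar h)$. Hence the set
\[
B^0=\{L\in B\mid p(c(L))=0\},
\]
which is of closed type, meets every $H(\Omega)$-orbit in $B$.

Next choose a $k$-form $\iota\colon(M_0)_\Omega\cong M$. Let $W_j$ be the simple
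$M_0$-module, of dimension $d_j$ over $k$, of which $F_j$ is a multiple.
Put $N_j=\Hom_M(W_j\otimes\Omega,F_j)$, so that $F_j=W_j\otimes_kN_j$.
Fix a generator $\omega_j$ of $\bigwedge^{d_j}W_j$ over $k$. A non-zero
$\varphi\in N_j$ is injective, so it gives a non-zero vector
$\varphi(\omega_j)\in\bigwedge^{d_j}\gr E$. We have
\begin{equation}
\label{eqn:shift}
v_{\gr hL}(\varphi(\omega_j))=v_{\gr L}(\varphi(\omega_j))-d_j\,z(\bar h)_j .
\end{equation}

\begin{defn}
\label{def:gamma}
Let $S_j$ be the set of $\varphi\in N_j$ such that
$v_{\gr L}(\varphi(\omega_j))\ge0$ for some $L\in B^0$.
Let $N_j^\circ$ be the $O$-span of $S_j$, and put
\[
\Gamma=\bigoplus_{j\in J}W_j\otimes_kN_j^\circ\subseteq\gr E .
\]
\end{defn}

\begin{prop}
\label{prop:gamma}
\begin{itemize}
\item[(i)] $\Gamma$ is a lattice in $\gr E$.
\item[(ii)] The orbit $M(\Omega)\Gamma$ does not depend on the choices made.
\item[(iii)] The orbit $M(\Omega)\Gamma$ is convex and of closed type.
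\end{itemize}
\end{prop}

\begin{proof}
(i). Since $B^0$ is non-empty, $S_j$ contains a lattice.
By Lemma \ref{lem:core}, each $L\in B^0$ has the form $hL'$ with $L'$ in a fixed
bounded set. Then $z(\bar h)=p(c(L'))$ is bounded. By \eqref{eqn:shift}, the vectors
$\varphi(\omega_j)$ with $\varphi\in S_j$ therefore lie in a fixed lattice.
The polynomial map $\varphi\mapsto\varphi(\omega_j)$ is homogeneous and vanishes
only at $0$. So the Nullstellensatz shows that $S_j$ lies in a lattice of $N_j$.

Now $S_j$ is of closed type. By Lemma \ref{lem:closed}, among the bases of $N_j$
contained in $S_j$ there is one whose determinant has least valuation.
By Cramer's rule, this basis spans $N_j^\circ$ over $O$.

(ii). The choices of $W_j$ and $\omega_j$ over $k$ have no effect.
Changing the $e_j$ adds a constant vector to $c$, and so replaces $B^0$ by $hB^0$
for some $h\in H(\Omega)$. By \eqref{eqn:shift}, $S_j$ is then multiplied by
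$\pi^{z(\bar h)_j}$. So $\Gamma$ is replaced by $t\Gamma$, where $t$ is central and
$z(t)=z(\bar h)$.

By Lemma \ref{lem:reductive}(i), it remains to compose $\iota$ with conjugation by
some $m\in M(\Omega)$. This replaces $N_j$ by $m\circ N_j$. Since $m$ multiplies
$\varphi(\omega_j)$ by a scalar of valuation $d_jz(m)_j$, the set $S_j$ is replaced
by $m\circ\pi^{-z(m)_j}S_j$. So $\Gamma$ is replaced by $mt^{-1}\Gamma$, where $t$
is central and $z(t)=z(m)$.

(iii). An orbit of a closed subgroup is of closed type.
The lattice $\Gamma$ is the $O$-span of a representation of $M_0$ over $k$.
By Lemma \ref{lem:reductive}(ii), any lattice in its orbit has the form
$g\lambda(\pi^a)\Gamma$ with $g\in M_0(O)$. The segment from $\Gamma$ to this
lattice is $(g\lambda(\pi^{sa})\Gamma)$, which stays in the orbit.
\end{proof}

\subsection{The unipotent radical}

We now lift $\Gamma$ from $\gr E$ to $E$. Let $B_\Gamma$ be the set of $L\in B$
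for which $d(\gr L,\Gamma)$ is least. By Lemma \ref{lem:nearest}, applied to
$\gr B$, it is non-empty and of closed type. It is clearly $U$-stable.

A \emph{splitting} is a linear map $\sigma\colon\gr E\to E$ whose restriction to
each $E_i/E_{i-1}$ is a section of $E_i\to E_i/E_{i-1}$. We say that $\sigma$
\emph{splits} $L$ if $\sigma(\gr L)=L$. Let $\Sigma$ be the set of splittings which
split some member of $B_\Gamma$. This set is non-empty, definable, and stable under
left multiplication by $U(\Omega)$.

Write $\Gamma=\bigoplus_i\Gamma_i$ with $\Gamma_i\subseteq E_i/E_{i-1}$, and for
rational $t\ge0$ put
\[
\Gamma(t)=\bigoplus_i\pi^{it}\Gamma_i .
\]
Increasing $t$ moves the lattices $\sigma\Gamma(t)$ along rays towards the flag.
The point of the next lemma is that these rays merge modulo $U$.

\begin{lem}
\label{lem:merge}
There is a least rational number $t_0\ge0$ such that the lattices
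$\sigma\Gamma(t_0)$, $\sigma\in\Sigma$, form a single $U(\Omega)$-orbit.
\end{lem}

\begin{proof}
We first show that $B_\Gamma$ is bounded modulo $U$. Write $L\in B_\Gamma$ as $hL'$
with $L'$ in a fixed bounded set. Both $\gr L'$ and $\bar h\gr L'$ stay in bounded
sets, so the matrix entries of $\bar h^{\pm1}$ are bounded.
A Levi decomposition of $H$ gives a morphism $\theta\colon M\to H$ with
$h\in U(\Omega)\theta(\bar h)$. As $M$ is closed in $\GL(\gr E)$, the entries of
$\theta(\bar h)^{\pm1}$ are bounded too. This proves the claim.
Consequently every $\sigma\in\Sigma$ has a $U(\Omega)$-translate for which
$\sigma^{\pm1}$ have entries in a fixed bounded set.

Let $\sigma,\sigma'\in\Sigma$ and $u\in U(\Omega)$, and put $g=\sigma'^{-1}u\sigma$.
In a graded basis of $\Gamma$, the matrix $g$ is block upper triangular with identity
blocks on the diagonal. So $u\sigma\Gamma(t)=\sigma'\Gamma(t)$ if and only if
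\begin{equation}
\label{eqn:merge}
\text{all entries of the block $g_{i'i}$ have valuation at least $-(i-i')t$,
for all $i'<i$.}
\end{equation}
Let $T(\sigma,\sigma')$ be the set of $t\ge0$ for which some $u$ satisfies
\eqref{eqn:merge}. It is closed under increasing $t$, and it is closed by
Lemma \ref{lem:closed}. By the first paragraph, the intersection of all the sets
$T(\sigma,\sigma')$ is non-empty. This intersection is definable, so it is a
half-line with rational endpoint, and it is closed.
\end{proof}

\begin{defn}
\label{def:optimal}
Let $L_*=\sigma\Gamma(t_0)$ for some $\sigma\in\Sigma$. Let $L_{\rm opt}$ be the
member of $C$ nearest to $L_*$, which exists and is unique by
Lemma \ref{lem:nearest}. We call $H(\Omega)L_{\rm opt}$ the \emph{optimal class}
of $\xi$.
\end{defn}

\begin{thm}
\label{thm:optimal}
\begin{itemize}
\item[(i)] The optimal class depends only on $Y$ and $\xi$. It is unchanged if $v$
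is rescaled, or if $R$ is replaced by its integral closure in a finite extension
of $K$.
\item[(ii)] If $\xi$ is constant, then the optimal class is $H(\Omega)L_k$.
\item[(iii)] If $H$ is reductive, then $L_*=\Gamma$.
\end{itemize}
\end{thm}

\begin{proof}
(i). The core does not depend on the embedding in $W$.
By Proposition \ref{prop:gamma}(ii), the choices leading to $\Gamma$ can only
replace it by $\bar h\Gamma$ for some $h\in H(\Omega)$.
This replaces $B_\Gamma$ by $hB_\Gamma$ and $\Sigma$ by $h\Sigma\bar h^{-1}$.
So $t_0$ is unchanged, and the orbit $U(\Omega)L_*$ is translated by $h$.
The nearest point map to $C$ is $H$-equivariant, which gives the first assertion.
Rescaling $v$ multiplies $\delta$, $c$, $d$ and $t_0$ by a constant and changes none
of the sets or lattices above. Replacing $R$ has no other effect.

(ii). Here $H$, $U$, the flag and a Levi decomposition are defined over $k$.
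We take the $e_j$ and the $k$-form of $M$ accordingly. By Lemma \ref{lem:core},
$B^0$ consists of the $hL_k$ with $z(\bar h)=0$.
If $\varphi\in N_j$ maps $W_j$ into $\gr L_k$ and has non-zero reduction, then the
reduction is injective, so $v_{\gr L_k}(\varphi(\omega_j))=0$.
With \eqref{eqn:shift}, this shows that $S_j$ is the set of $\varphi$ mapping $W_j$
into $\gr L_k$. Hence $\Gamma=\gr L_k$.
Now $B_\Gamma$ consists of the $hL_k$ with $\bar h\in M(O)$, and the Levi
decomposition gives $B_\Gamma=U(\Omega)L_k$.
Every $\sigma\in\Sigma$ therefore has $\sigma\Gamma\in U(\Omega)L_k$. So $t_0=0$ and
$L_*\in U(\Omega)L_k\subseteq C$.

(iii). The flag has one step, so the only splitting is the identity and $t_0=0$.
\end{proof}

\section{Canonical extensions}
\label{sec:canonical}

We return to the setting of Section \ref{sub:adeg}. To apply
Theorem \ref{thm:optimal} without making a choice, we use a vector bundle which is
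intrinsic to $\CZ$.

\begin{defn}
Let $V$ be the conormal bundle of the closed point $BG$ in the special fibre of
$\CZ$. Let $\CE$ be the vector bundle on $\CZ$ which restricts to $V$, and let $n$
be its rank. Let $Y$ be the spectrum of the ring of global functions on the frame
bundle of $\CE$, with its action of $\GL_n$.
\end{defn}

The bundle $\CE$ is unique up to isomorphism, by Lemma \ref{lem:bundles}.
The point $\xi$ gives an $\Omega$-point of $[Y/\GL_n]$ with $E=\xi_\Omega^*\CE$.
We define $C$ and $H$ from it as in Section \ref{sec:optimal}.

\begin{lem}
\label{lem:compare}
The scheme $Y$ is of finite type over $R$. There is a reductive normal subgroup $Z$
of $\Aut(\xi)_\Omega$ with quotient $H$. The map
\[
\rho\colon\ADeg(\CX,\xi)\to C,\qquad \eta\mapsto\eta^*\CE,
\]
is surjective and takes segments to segments, and its fibres are the
$Z(\Omega)$-orbits.
\end{lem}

\begin{proof}
Write $\CZ=[S/G]$ with $S=\Spec A$, and let $\mathfrak m\subset A$ be the ideal of
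$s_0$. Then $V=\mathfrak m/(\mathfrak m^2,\pi)$. Let $Z$ be the kernel of the action
of $G$ on $V$; it is normal in $G$, hence reductive.

We claim that $Z$ acts trivially on $S$. By complete reducibility, it acts trivially
on $\mathfrak m/\mathfrak m^2$, and so on every $A/\mathfrak m^N$.
Let $I$ be the ideal generated by the non-trivial simple $Z$-submodules of $A$.
Then $I$ is $G$-stable and lies in every $\mathfrak m^N$, so $I_{\mathfrak m}=0$ by
Krull's intersection theorem. The support of $I$ is thus a closed $G$-stable set
missing $s_0$. It is therefore empty, as claimed.

Put $\ovl G=G/Z\subseteq\GL(V)$. By the claim, $Y=\GL(V)\times^{\ovl G}S$.
This is of finite type, and $H$ is the stabilizer of $\xi$ in $\ovl G$, which is
$\Aut(\xi)_\Omega/Z$. Points of $Y$ with values in $O$ lift to $\GL(V)\times S$.
Hence $C$ consists of the lattices $g(V\otimes O)$ with $g\in\ovl G(\Omega)$ and
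$g^{-1}\xi\in S(O)$. The maps $G(\Omega)\to\ovl G(\Omega)$ and $G(O)\to\ovl G(O)$
are surjective, and the stabilizer of $V\otimes O$ in $\ovl G(\Omega)$ is
$\ovl G(O)$. Comparing with \eqref{eqn:adeg}, we see that $\rho$ is surjective with
the stated fibres. It preserves segments by their definition.
\end{proof}

So $\rho$ induces a bijection from isomorphism classes of extensions to
$H(\Omega)$-orbits in $C$. We let $\can(\xi)$ be the class which corresponds to the
optimal class. The following theorem answers Question \ref{qn:main}(i).

\begin{thm}
\label{thm:main}
Let $\CX$ be an algebraic stack of finite type over $k$ with affine diagonal and a
separated good moduli space $X$. Let $\xi\in\CX(K)$ be any point whose image in $X$
extends over $R$. Then $\can(\xi)$ is an isomorphism class of extensions of $\xi$,
each defined over some $R[\pi^{1/m}]$, which depends on no choices.
It has the following properties.
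\begin{itemize}
\item[(i)] It is unchanged if $K$ is replaced by a finite extension, and it is
respected by every isomorphism of the data $(k,R,\CX,\xi)$.
\item[(ii)] Let $f\colon\CX\to\CX'$ be a morphism of such stacks which is a closed
immersion, or the base change of a morphism $X\to X'$ of good moduli spaces.
Then $f(\can(\xi))=\can(f(\xi))$.
\item[(iii)] If $\xi$ comes from a point of $\CX(k)$, then $\can(\xi)$ is the class
of the constant extension.
\end{itemize}
\end{thm}

\begin{proof}
The stack $\CZ$ is determined by $\CX$ and $\xi$. An isomorphism between two choices
of $\CE$ identifies the corresponding data $(Y,\xi)$ and maps $\rho$. So by
Theorem \ref{thm:optimal}(i), $\can(\xi)$ depends only on $\CZ$ and its point $\xi$.
In particular it is respected by isomorphisms.

Let $R'$ be the integral closure of $R$ in a finite extension of $K$.
Scheme-theoretic images of quasi-compact morphisms commute with flat base change, so
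passing to $R'$ replaces $\CZ$ by $\CZ\otimes_RR'$. The special fibre does not
change, so $\CE$ and $Y$ are replaced by their base changes.
Thus (i) follows from Theorem \ref{thm:optimal}(i).

In (ii), the induced map $\CX\times_X\Spec R\to\CX'\times_{X'}\Spec R$ is a closed
immersion in the first case and an isomorphism in the second. Either way it
identifies the two stacks $\CZ$.

In (iii), the stack $\CZ$, the bundle $\CE$ and the scheme $Y$ all come from $k$,
and Theorem \ref{thm:optimal}(ii) applies.
\end{proof}

Taking special fibres gives a well-defined limit.

\begin{cor}
Suppose $X$ is proper. There is a canonical map from isomorphism classes in $\CX(K)$
to isomorphism classes in $\CX(k)$ which sends each $\xi$ to the special fibre of an
extension of $\xi$. It is the identity on constant points, and it commutes with
reparametrizations of the disc and with all automorphisms of $\CX$.
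\end{cor}

For instance, every family of semistable bundles on a smooth projective curve over
a punctured disc has a distinguished limit up to isomorphism, and not merely up to
S-equivalence.

\begin{exmp}
(i). Let $\mathbb G_m$ act on $\mathbb A^2$ with weights $1$ and $-1$, and let
$\xi=(1,\pi)$. The extensions are the points $(\pi^s,\pi^{1-s})$ with $0\le s\le1$,
and the core consists of the two endpoints. Exchanging the coordinates is an
automorphism of the quotient stack which fixes $\xi$ up to isomorphism and sends $s$
to $1-s$. So $\can(\xi)$ is given by $s=1/2$. This shows that roots of $\pi$ are
needed even when $\xi$ extends over $R$.

(ii). Now take the weights $1$ and $2$, and let both coordinates of $\xi$ be
non-zero. Then $\xi$ is not polystable, $H$ is trivial, and the extensions form a
ray. Only the endpoint has defect zero, so $B$ is a single lattice and $\Gamma$ is
that lattice. Thus $\can(\xi)$ recovers the limit in the weighted projective line.
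\end{exmp}

\section{Convex energies}
\label{sec:energy}

We keep the notation of Section \ref{sec:canonical}, and turn to
Question \ref{qn:main}(ii). Suppose first that $\Aut(\xi)$ is reductive; this
includes all polystable points and all points with finite automorphism group.
Then $H=M$ and $\gr E=E$. The orbit $H(\Omega)\Gamma$ is a canonical convex set of
lattices, which need not meet $C$. We define the \emph{energy} of an extension by
\[
\Phi(\eta)=d\big(\eta^*\CE,\,H(\Omega)\Gamma\big)^2 .
\]
By Proposition \ref{prop:gamma}(ii), it depends on no choices.

\begin{thm}
\label{thm:energy}
If $\Aut(\xi)$ is reductive, then $\Phi$ is a convex function on $\ADeg(\CX,\xi)$
which is constant on isomorphism classes. Its minimizers are exactly the members of
$\can(\xi)$. If $\Aut(\xi)$ is finite, then there is only one minimizer.
\end{thm}

\begin{proof}
By Proposition \ref{prop:gamma}(iii) and Lemma \ref{lem:nearest}, every lattice has
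a nearest point in $H(\Omega)\Gamma$. Given a segment, join the nearest points of
its two ends by a segment in $H(\Omega)\Gamma$. Then \eqref{eqn:busemann} shows that
the distance to $H(\Omega)\Gamma$ is convex, and so is its square.
As $\rho$ preserves segments, $\Phi$ is convex. It is clearly constant on
isomorphism classes.

By Theorem \ref{thm:optimal}(iii), $L_{\rm opt}$ is the point of $C$ nearest to
$\Gamma$. Let $L\in C$, and let $h\Gamma$ be the point of the orbit nearest to $L$.
Then $d(L,h\Gamma)\ge d(hL_{\rm opt},h\Gamma)=d(L_{\rm opt},\Gamma)$, with equality
only if $L=hL_{\rm opt}$. Conversely, each $hL_{\rm opt}$ attains this bound.
So the minimizers form the class $\can(\xi)$.
If $\Aut(\xi)$ is finite, then this class is finite and convex, hence a single point.
\end{proof}

For the converse we show that a unipotent radical always bends the orbits.

\begin{thm}
\label{thm:noenergy}
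Suppose $\Aut(\xi)$ is not reductive. For every extension $\eta$ there is
$u\in\Aut(\xi)(K)$ such that the segment from $\eta$ to $u\eta$ contains an
extension which is not isomorphic to $\eta$.
\end{thm}

\begin{proof}
The unipotent radical of $\Aut(\xi)$ is defined over $K$, and it maps isomorphically
onto $U$ because $Z$ is reductive. Its group of $K$-points is unbounded, so it
contains an element $u$ which moves $L=\rho(\eta)$.
Let $(L_s)$ be the segment from $L$ to $uL$, and write $v_s$ for $v_{L_s}$.
Suppose that the whole segment lies in $H(\Omega)L$. We derive a contradiction.

For a subspace $F\subseteq E$, let $w_F$ be a generator of its top exterior power.
The group $H$ acts on $w_{E_i}$ by a character $\chi_i$.
By Lemma \ref{lem:reductive}(iii), there is a non-zero vector $w'_i$ in some
$\GL(E)$-module on which $H$ acts by $\chi_i^{-1}$.
Then $v_{L'}(w_{E_i})+v_{L'}(w'_i)$ is constant for $L'\in H(\Omega)L$.
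Both summands are concave along the segment, so both are affine.
Since $u$ fixes $w_{E_i}$, we conclude that $v_s(w_{E_i})$ is constant for each $i$.

Let $e\in E_i\setminus E_{i-1}$, with image $\bar e$ in $\gr E$. Then
\[
v_{\gr L_s}(\bar e)=v_s(w_{E_{i-1}}\wedge e)-v_s(w_{E_{i-1}}).
\]
This is concave in $s$, and takes the same value at $s=0$ and $s=1$, because $u$
fixes $w_{E_{i-1}}\wedge e$. Hence $\gr L_s\supseteq\gr L$. The two lattices have
the same determinant in each degree, by the previous paragraph, so they are equal.
It follows that $v_s(w_F)$ is constant for every $F$ with
$E_{i-1}\subseteq F\subseteq E_i$.

Choose a basis $(e_j)$ of $L_{1/2}$ with
$L_s=\bigoplus_j O\pi^{(s-1/2)a_j}e_j$. Let $\lambda$ be the cocharacter which is
diagonal in this basis, with weights a positive multiple of $a$.
Refine $(E_i)$ to a complete flag, and let $F$ be a member of it.
By \eqref{eqn:concave}, the constancy of $v_s(w_F)$ near $s=1/2$ means that every
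coordinate of $w_F$ of least valuation has weight zero under $\lambda$.
So the reductions of the lattices $F\cap L_{1/2}$ form a complete flag of $k^n$
whose Pl\"ucker vectors are all fixed by $\lambda$.
Then $\lambda$ stabilizes this flag and acts trivially on its successive quotients.
Thus $a=0$ and $uL=L$, which is the desired contradiction.
\end{proof}

The minimizers of a convex function form a convex set. So
Theorems \ref{thm:energy} and \ref{thm:noenergy} together settle
Question \ref{qn:main}(ii).

\begin{cor}
\label{cor:iff}
There is a convex function on $\ADeg(\CX,\xi)$ whose minimizers form exactly one
isomorphism class of extensions if and only if $\Aut(\xi)$ is reductive.
\end{cor}

\begin{exmp}
Let $\CX=[\mathfrak{gl}_2/\GL_2]$, and let $\xi$ be a non-zero nilpotent matrix over
$k$. The extensions are the $\xi$-stable lattices. Modulo scalars they form a
horoball in a tree. The isomorphism classes are represented by the matrices
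$\pi^s\xi$ with $s\ge0$, and they are the horospheres inside the horoball.
By Theorem \ref{thm:main}(iii), $\can(\xi)$ is the outermost horosphere $s=0$.
A segment between two of its points which are not homothetic passes through classes
with $s>0$.
\end{exmp}

\section{Other base rings}
\label{sec:other}

\subsection{Arbitrary residue fields of characteristic zero}

Let $\kappa$ be a field of characteristic zero, and let $R_0=\kappa[[\pi]]$, with
fraction field $K_0$. Let $\CX_0$ be a stack of finite type over $\kappa$ with affine
diagonal and a separated good moduli space. Let $\xi\in\CX_0(K_0)$ be a point whose
image in the moduli space extends over $R_0$.
Theorem \ref{thm:main} applies with $k=\ovl\kappa$ and $R=R_0\otimes_\kappa k$.
We show that no extension of the residue field is needed to realize the canonical
class. For the existence of some extension over a root of $\pi$, compare \cite{BIS}.

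\begin{thm}
\label{thm:descent}
The class $\can(\xi)$ contains an extension fixed by $\CG=\Gal(\Omega/K_0)$.
In particular, it contains an extension defined over $R_0[\pi^{1/m}]$ for some $m$.
\end{thm}

\begin{proof}
The stack $\CZ$ descends to a stack $\CZ_0$ over $R_0$, and $V$ descends to a bundle
$V_0$ on its closed point. We first check that $\CE$ descends.
It is defined over a finite unramified extension of $R_0$, and its direct image
$\CE'$ on $\CZ_0$ restricts to a direct sum of copies of $V_0$.
The finite $R_0$-algebra $\End(\CE')$ surjects onto the endomorphism algebra of this
restriction. As $R_0$ is complete, idempotents lift. So $\CE'$ has a summand which
restricts to $V_0$, and we take $\CE$ to be its base change.
Taking a direct image in the same way, we also obtain a bundle $\CF$ on $\CZ_0$ for
which $\eta\mapsto\eta^*\CF$ is injective.

Now $\CG$ acts isometrically, with finite orbits, on the lattices in $E$, in $\gr E$
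and in $\xi_\Omega^*\CF$. Each of these spaces has a $\CG$-fixed lattice.
So by Lemma \ref{lem:nearest}, every non-empty $\CG$-stable convex set of lattices
of closed type contains a $\CG$-fixed one.
By Proposition \ref{prop:gamma}, we may therefore take $\Gamma$ to be $\CG$-fixed.
The orbit $U(\Omega)L_*$ is then $\CG$-stable.

Let $U=U^0\supset U^1\supset\cdots$ be the derived series. Suppose that $D$ is a
$\CG$-stable $U^i(\Omega)$-orbit in $U(\Omega)L_*$.
The stabilizer in $U^i(\Omega)$ of a lattice is divisible, since
$u^{1/N}=\exp(N^{-1}\log u)$ and $\QQ\subset O$.
Hence the set of $U^{i+1}(\Omega)$-orbits in $D$ is an affine space over $\QQ$, on
which $\CG$ acts by affine maps. The barycentre of a $\CG$-orbit in this space is a
$\CG$-stable $U^{i+1}(\Omega)$-orbit. By induction, we may take $L_*$ to be
$\CG$-fixed. Then $L_{\rm opt}$ is fixed as well.

Finally, the fibre $\rho^{-1}(L_{\rm opt})$ is $\CG$-stable. It is convex because
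$\rho$ preserves segments, and it is a $Z(\Omega)$-orbit. Its image under
$\eta\mapsto\eta^*\CF$ is thus convex and of closed type, so the fibre contains a
$\CG$-fixed extension.
An extension has no non-trivial automorphisms compatible with the identification of
its generic fibre. So a $\CG$-fixed extension carries a descent datum, and the last
assertion follows by \'etale descent.
\end{proof}

\subsection{Positive characteristic}

Characteristic zero is the case in which the space of extensions can branch.
Suppose instead that $k$ is algebraically closed of characteristic $p>0$.
The group $G$ of Section \ref{sub:adeg} is then linearly reductive, so its reduced
identity component is a torus $T$. By \eqref{eqn:adeg}, the extensions form a
rational polyhedron in the cocharacter space of $T$. The directions of the lines in
this polyhedron are the cocharacters fixing $\xi$. After dividing by them, the
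barycentre of the vertices gives a canonical isomorphism class of extensions over a
finite extension of $R$.
We do not treat mixed characteristic, or stacks which have only an adequate moduli
space.

\begin{thebibliography}{99}

\bibitem{AHR} J.~Alper, J.~Hall, D.~Rydh,
\emph{A Luna \'etale slice theorem for algebraic stacks},
Ann. of Math. (2) 191 (2020), 675--738.

\bibitem{AH} J.~Alper, D.~Halpern-Leistner,
\emph{The intrinsic approach to moduli theory}, arXiv:2603.21412.

\bibitem{AHH} J.~Alper, D.~Halpern-Leistner, J.~Heinloth,
\emph{Existence of moduli spaces for algebraic stacks},
Invent. Math. 234 (2023), 949--1038.

\bibitem{BIS} D.~Bejleri, G.~Inchiostro, M.~Satriano,
\emph{Root stack valuative criterion for good moduli spaces}, preprint, 2025.

\bibitem{BHM} A.~Bia{\l}ynicki-Birula, G.~Hochschild, G.\,D.~Mostow,
\emph{Extensions of representations of algebraic linear groups},
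Amer. J. Math. 85 (1963), 131--144.

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert, M.~Raynaud,
\emph{N\'eron models}, Springer, Berlin, 1990.

\bibitem{BT} F.~Bruhat, J.~Tits,
\emph{Groupes r\'eductifs sur un corps local, I},
Publ. Math. IH\'ES 41 (1972), 5--251.

\bibitem{burnol} J.-F.~Burnol,
\emph{Remarques sur la stabilit\'e en arithm\'etique},
Internat. Math. Res. Notices (1992), no.~6, 117--127.

\bibitem{ER} D.~Edidin, D.~Rydh,
\emph{Canonical reduction of stabilizers for Artin stacks with good moduli spaces},
Duke Math. J. 170 (2021), 827--880.

\bibitem{GO} R.~Gotou, Y.~Okuyama,
\emph{Semistable reductions and minimalities of invariants for group scheme actions
on projective schemes}, arXiv:2604.25659.

\bibitem{HHM} D.~Haskell, E.~Hrushovski, D.~Macpherson,
\emph{Definable sets in algebraically closed valued fields: elimination of
imaginaries}, J. Reine Angew. Math. 597 (2006), 175--236.

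\bibitem{IN} A.~Ib\'a\~nez N\'u\~nez,
\emph{Refined Harder--Narasimhan filtrations in moduli theory}, arXiv:2311.18050.

\bibitem{kempf} G.\,R.~Kempf,
\emph{Instability in invariant theory}, Ann. of Math. (2) 108 (1978), 299--316.

\bibitem{kirwan} F.\,C.~Kirwan,
\emph{Partial desingularisations of quotients of nonsingular varieties and their
Betti numbers}, Ann. of Math. (2) 122 (1985), 41--85.

\bibitem{langton} S.\,G.~Langton,
\emph{Valuative criteria for families of vector bundles on algebraic varieties},
Ann. of Math. (2) 101 (1975), 88--110.

\bibitem{luna} D.~Luna,
\emph{Slices \'etales}, Bull. Soc. Math. France, M\'em. 33 (1973), 81--105.

\bibitem{maculan} M.~Maculan,
\emph{Diophantine applications of geometric invariant theory},
M\'em. Soc. Math. Fr. 152 (2017).

\bibitem{margaux} B.~Margaux,
\emph{Vanishing of Hochschild cohomology for affine group schemes and rigidity of
homomorphisms between algebraic groups}, Doc. Math. 14 (2009), 653--672.

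\end{thebibliography}

\end{document}
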